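# A filtered time-splitting method with uniform second-order accuracy for observables of the Dirac equation in the semiclassical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time integration of the Dirac equation with an electric potential in the semiclassical regime, where the scaled Planck constant $0<\varepsilon\le1$ may be arbitrarily small. For the scalar Schrödinger equation, time-splitting methods compute observables correctly with a time step $\tau$ independent of $\varepsilon$. We first show that this fails for the Dirac equation, for every standard splitting method of any order. We then construct an explicit, symmetric and mass-conserving filtered splitting method which restores the property. Its error is $O(\tau^2)$ uniformly in $\varepsilon$ for all smooth scalar observables, and $O(\tau^2/\varepsilon)$ for the wave function. Both bounds hold for all $L^2$ initial data and all step sizes, with no non-resonance condition.

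## 1 Introduction

The Dirac equation describes a relativistic spin-$1/2$ particle. In a slowly varying electric potential, its dimensionless form in $d=1,2,3$ dimensions is
$$
i\varepsilon\partial_t\psi=H\psi,\qquad H=T+V(x),\qquad T=\alpha\cdot P+\beta,\qquad \psi(0)=\psi_0 . \tag{1.1}
$$
Here $x\in\mathbb R^d$, $P=-i\varepsilon\nabla$, and $V$ is real. The Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ anticommute and square to the identity. The mass $\|\psi\|^2$ is conserved. The position density is $\rho=|\psi|^2$, and the current density has components $J_j=\psi^*\alpha_j\psi$.

Introduce the Fourier multipliers
$$
E=\sqrt{1+|P|^2},\qquad \Sigma=T/E,\qquad \Pi_\pm=\tfrac12(I\pm\Sigma).
$$
Then $\Sigma^2=I$, and $\Pi_\pm$ project onto the positive and negative energy bands. For constant $V$ the dispersion relation is $\varepsilon\omega=V\pm E(p)$. Thus the solution oscillates with wavelength $O(\varepsilon)$ in time, and the two bands oscillate against each other on the same scale.

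For the scalar Schrödinger equation these oscillations need not be resolved. Bao, Jin and Markowich [3] found that splitting methods capture observables with $\tau$ independent of $\varepsilon$. Error bounds were proved by Golse, Jin and Paul [10] and by Lasser and Lubich [14]. Borns-Weil and Fang [6] obtained uniform bounds without loss of order. The wave function error of Strang splitting is $O(\tau^2/\varepsilon)$ [8].

Less is known for the Dirac equation. Splitting methods were applied in the semiclassical regime in [11], and Gaussian beams, which carry an asymptotic error in $\varepsilon$, were used in [17]. Bao and Yin [4] asked for rigorous error bounds in this regime. Their experiments indicated that $\tau=O(\varepsilon)$ is needed for the density and the current as well as for the wave function. Wang and Yin [16] recently proved $\varepsilon$-dependent bounds for these three quantities. Uniform bounds are available in the nonrelativistic regime without magnetic potential [2], but that is a different scaling. To our knowledge, it has remained open whether a splitting method can compute the observables of (1.1) with time steps independent of $\varepsilon$.

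This paper answers the question. The standard methods cannot do so, because each potential step couples the two bands and these couplings can add up coherently. After a modification by Fourier multipliers, however, Strang splitting attains the same error bounds as in the scalar case.

The modification has two ingredients:

1. The potential is averaged along the periodic flow $e^{i\theta\Sigma}$. A two-point midpoint rule over one period removes the coupling exactly.
2. The averaging is switched off smoothly at those momenta where the time step resolves the band gap.

The periodic part of the Dirac operator and the midpoint rule over its period were used in [1] to estimate splitting errors in the nonrelativistic regime. Filtering a potential step to avoid resonances is the principle of the mollified impulse method [9]. For $\tau\ge2\varepsilon$, our potential step is a Carr–Purcell echo [7]. We also correct the initial value, as in processed splitting methods [5], and the analysis uses changes of variables from space-adiabatic perturbation theory [15].

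Section 2 gives lower bounds for the standard methods. Section 3 presents the filtered method and its error estimates, and Section 4 compares the methods. The proofs are in Appendices A and B. We write $\|\cdot\|$ for the $L^2$ norm and the associated operator norm, and $\operatorname{Op}(a)=a^w(x,P)$ for Weyl quantization. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\varepsilon$, $\tau$ and the step number.

## 2 The standard time-splitting methods and their resolution

### 2.1 The methods

Let $t_n=n\tau$, and put
$$
F_s=e^{-isT/(2\varepsilon)},\qquad K_s=e^{-isV/\varepsilon}.
$$
A standard splitting method approximates $\psi(t_n)$ by $S_\tau^n\psi_0$, where
$$
S_\tau=\prod_{j=1}^m e^{-i\lambda_j\tau T/\varepsilon}K_{\mu_j\tau},\qquad \lambda_j,\mu_j\in\mathbb R,\qquad \sum_j\lambda_j=\sum_j\mu_j=1 . \tag{2.1}
$$
Strang splitting is $S_\tau=F_\tau K_\tau F_\tau$.

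### 2.2 Lower bounds for the error

We call normalized data *electronic* if $\|\Pi_-\psi_0\|\lesssim\varepsilon$. The next two results concern an electron that starts at rest in a uniform field. They are proved in Appendix A.

**Theorem 2.1.** *For every method (2.1) there are real $V,a\in C_c^\infty(\mathbb R^d)$ and electronic data $\psi_0\in C_c^\infty$, all independent of $\varepsilon$ and $\tau$, with the following property. For all sufficiently large $N$ and $\tau=4/N$,*
$$
\limsup_{\varepsilon\to0}\left|\int a(x)\left(|S_\tau^N\psi_0|^2-|\psi(4)|^2\right)dx\right|\ge1 .
$$

Accuracy is already lost when $\tau$ is comparable to $\varepsilon$.

**Theorem 2.2.** *For Strang splitting, the same $V$ and $\psi_0$, and $\tau=\pi\varepsilon$ sufficiently small,*
$$
\max_{t_n\le1}\|S_\tau^n\psi_0-\psi(t_n)\|\gtrsim\varepsilon^{1/3}.
$$

## 3 A filtered time-splitting method and its uniform error bounds

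### 3.1 The method

Fix a smooth, real, even function $\vartheta$ with $\vartheta(\zeta)=0$ for $|\zeta|\le1$ and $\vartheta(\zeta)=\pi/4$ for $|\zeta|\ge2$. Define
$$
\nu=\tau/\varepsilon,\qquad \theta=\vartheta(\nu E),\qquad R=e^{i\theta\Sigma}=\cos\theta+i\Sigma\sin\theta,\qquad \chi=\cos2\vartheta .
$$
The *filtered time-splitting* (FTS) method is $\psi^{n+1}=\Phi_\tau\psi^n$, where
$$
\Phi_\tau=F_\tau\,R\,K_{\tau/4}\,R^{-2}\,K_{\tau/2}\,R^{2}\,K_{\tau/4}\,R^{-1}F_\tau . \tag{3.1}
$$
It is started from
$$
\psi^0=(I-G_0)\psi_0,\qquad 
G_0=\frac14\,T^{-1}\left(\chi(\nu E)\frac{\nu E}{\sin(\nu E)}-1\right)(V-\Sigma V\Sigma). \tag{3.2}
$$
The term containing $\chi$ is set to zero where $\nu E\ge2$. Since $2<\pi$, no small denominator occurs.

For a constant angle $\theta$, conjugation by $e^{i\theta\Sigma}$ multiplies the interband blocks of an operator by $e^{\pm2i\theta}$. The angles $\pm\pi/4$ are the midpoint nodes on the period $[-\pi/2,\pi/2]$, and these blocks cancel in the average over them. For $\theta=0$, (3.1) is Strang splitting.

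Each factor in (3.1) is a multiplication in physical or Fourier space. A step therefore needs three pairs of Fourier transforms and no derivatives of $V$.

### 3.2 Mass conservation and error estimates

The factors in (3.1) are unitary, and $\theta$ is even in $\tau$. This gives the following lemma.

**Lemma 3.1.** *The FTS method satisfies $\|\psi^n\|=\|\psi^0\|$ and $\Phi_{-\tau}=\Phi_\tau^{-1}$.*

Fix a final time $t_*>0$, and assume:

**(A)** $V$ is smooth, real, and bounded together with all its derivatives.

A *scalar observable* is an operator $\operatorname{Op}(a)$, where $a(x,p)$ is scalar, smooth, and bounded together with all its derivatives. For $a=a(x)$ its expectation is $\int a\rho\,dx$. The following estimates are proved in Appendix B.

**Theorem 3.2.** *Assume (A), and let $\psi^n$ be given by (3.1)–(3.2). For all $0<\varepsilon\le1$, $0<\tau\le1$, $t_n\le t_*$ and $\psi_0\in L^2$ with $\|\psi_0\|=1$,*
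$$
\|\psi^n-\psi(t_n)\|\lesssim\frac{\tau^2}{\varepsilon}. \tag{3.3}
$$
*For every scalar observable,*
$$
\left|\langle\psi^n,\operatorname{Op}(a)\psi^n\rangle-\langle\psi(t_n),\operatorname{Op}(a)\psi(t_n)\rangle\right|\lesssim\tau^2 . \tag{3.4}
$$
*The constants depend only on $t_*$, $\vartheta$, $V$ and $a$.*

The correction (3.2) is needed only when both bands are populated.

**Theorem 3.3.** *Assume (A), and start (3.1) from $\psi^0=\psi_0$. Then (3.3) still holds, and the left side of (3.4) is at most a constant times*
$$
\tau^2+\min\{\varepsilon,\tau^2/\varepsilon\}\,\min\{\|\Pi_+\psi_0\|,\|\Pi_-\psi_0\|\}.
$$
*This is $O(\tau^2)$ for electronic data and $O(\tau)$ in general. For electronic data, either starting value, and $a(x)$ bounded with all its derivatives,*
$$
\left|\int a(x)\left((\psi^n)^*\alpha_j\psi^n-J_j(t_n)\right)dx\right|\lesssim\tau . \tag{3.5}
$$

**Remark 3.4.** The proof of Theorem 3.2 applies to any Hermitian symbol $T(p)=E(p)\Sigma(p)$ with $\Sigma^2=I$, $E\ge1$, and $|\partial^\gamma E|+E|\partial^\gamma\Sigma|\le C_\gamma$ for $|\gamma|\ge1$. This includes gapped two-band tight-binding models with traceless symbol.

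For a tolerance $\delta_0$, the $\varepsilon$-scalability of the FTS method is therefore
$$
\tau=O(\sqrt{\delta_0})=O(1)\ \text{ for scalar observables},\qquad 
\tau=O(\sqrt{\delta_0\varepsilon})\ \text{ for the wave function}.
$$

## 4 Comparison and conclusion

The table collects the properties proved in this paper.

| | Strang | FTS |
|---|---|---|
| Explicit, symmetric, unitary step | Yes | Yes |
| Pairs of Fourier transforms per step | 1 | 3 |
| Observable error, uniformly in $\varepsilon$ | need not tend to $0$ | $O(\tau^2)$ |
| Wave function error at $\tau=\pi\varepsilon$ | can be $\gtrsim\varepsilon^{1/3}$ | $O(\varepsilon)$ |

No standard splitting method converges uniformly for the observables of the semiclassical Dirac equation. The filtered method does so at second order, for arbitrary $L^2$ data. Our results concern the time discretization with a static electric potential. Magnetic potentials and spatial discretization are not treated.

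## Appendix A. Proof of Theorems 2.1 and 2.2

Let $\Lambda=4\sum_j|\lambda_j|\ge4$. Take $\psi_0=f\xi$, where $\xi$ is a unit spinor with $\beta\xi=\xi$, and $f\in C_c^\infty$ satisfies $\|f\|=1$ and $b:=\|\nabla f\|\le1/(8\Lambda^2)$. Since $\Pi_-(0)\xi=0$ and $\Pi_-(p)$ is Lipschitz, these data are electronic.

We work with $V=-x_1$ and $a=x_1$. The exact and free flows propagate supports at speed at most one, so all states below are supported in a fixed ball. Cutting off $V$ and $a$ outside this ball changes nothing.

**The exact solution.** Write $\psi(t)=e^{itx_1/\varepsilon}u(t)$. Then $i\varepsilon u'=T(P+te_1)u$. Each Fourier mode has a spectral gap of at least $2$, so the adiabatic theorem [13] applies uniformly and gives
$$
\|\Pi_-\psi(t)\|\lesssim\varepsilon,\qquad 0\le t\le4. \tag{A.1}
$$
We have $\frac d{dt}\langle x_1\rangle=\langle\alpha_1\rangle$ and $\Pi_+\alpha_1\Pi_+=(P_1/E)\Pi_+$. As $\varepsilon\to0$, the displacement of $\langle x_1\rangle$ at time $4$ therefore tends to
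$$
\int_0^4\frac{t\,dt}{\sqrt{1+t^2}}=\sqrt{17}-1>3.1 .
$$

**The numerical solution.** After potential steps of total duration $q$, write the state as $e^{iqx_1/\varepsilon}u$. Potential steps leave $u$ unchanged. A free step of duration $s$ applies $e^{-isT(P+qe_1)/\varepsilon}$ to $u$. By Duhamel's formula,
$$
\|e^{-isT(P+qe_1)/\varepsilon}\psi_0-e^{-isT(qe_1)/\varepsilon}\psi_0\|\le|s|\,b. \tag{A.2}
$$

*Proof of Theorem 2.1.* For fixed $N$, the free steps have finitely many parameters $(s_k,q_k)$. They are independent of $\varepsilon$, and $\sum|s_k|=\Lambda$. By simultaneous Diophantine approximation, there is a sequence $\varepsilon\to0$ along which $s_kE(q_ke_1)/\varepsilon\to0$ modulo $2\pi$ for every $k$. Along it, $e^{-is_kT(q_ke_1)/\varepsilon}\to I$. By (A.2) and unitarity,
$$
\|u-\psi_0\|\le\Lambda b+o(1)
$$
at the beginning of every free step.

The operator $\alpha_1-P_1TE^{-2}$ anticommutes with $T$, so its integral along a free step has norm $O(\varepsilon)$. Hence the $k$-th free step changes $\langle x_1\rangle$ by $s_k\langle P_1TE^{-2}\rangle+O(\varepsilon)$. Since $\xi^*T(qe_1)\xi=1$, the total displacement differs from
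$$
\sum_k\frac{s_kq_k}{1+q_k^2}
$$
by at most $2\Lambda^2b+o(1)\le\frac14+o(1)$. As $N\to\infty$, this sum tends to $\int_0^4t(1+t^2)^{-1}dt=\frac12\log17<1.5$. The exact and numerical displacements thus differ by more than $1$. ∎

*Proof of Theorem 2.2.* Take $n=\lfloor\tau^{-2/3}/3\rfloor$, so that $t_n^3\le\tau/27$. The first free half step has $q=0$, and $\xi$ is an eigenvector of $T(0)$. It is followed by full free steps with $q=j\tau$, $1\le j<n$. For these, with $E=E(qe_1)$,
$$
|e^{-i\pi T(qe_1)}\xi-e^{-i\pi E}\xi|=2|\sin\pi E|\,|\Pi_-(qe_1)\xi|\le\frac\pi2q^3,
$$
because $E-1\le q^2/2$ and $|\Pi_-(qe_1)\xi|^2=(1-1/E)/2$.

Sum these errors and use (A.2). Before the last half step, $u$ is within $t_n^4/\tau+bt_n$ of a unimodular multiple of $\psi_0$. The last half step commutes with $\Pi_-$, and $|\Pi_-(t_ne_1)\xi|\ge t_n/3$ for small $t_n$. Hence
$$
\|\Pi_-S_\tau^n\psi_0\|\ge\left(\tfrac13-\tfrac1{27}-b\right)t_n-O(\varepsilon)\gtrsim\varepsilon^{1/3}.
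$$
Comparison with (A.1) proves the claim. ∎

## Appendix B. Proof of Theorems 3.2 and 3.3

We transform the numerical flow into the flow of $H$ plus a perturbation of size $\tau^2$ that does not couple the bands. Such a perturbation almost commutes with the evolved observables.

Put
$$
\delta=\min\{\varepsilon,\tau\},\qquad \kappa=\delta^2/\varepsilon=\min\{\varepsilon,\tau^2/\varepsilon\}\le\delta .
$$
If $\nu\le2$, then $\tau\le2\delta$. Operator remainders $O(\cdot)$ are measured in norm.

**Symbol calculus.** Let $\mathcal S^r$ denote the families of matrix symbols with $|\partial^\gamma a|\le C_\gamma E(p)^r$ for all $\gamma$, uniformly in all parameters. Let $\Psi^r=\operatorname{Op}(\mathcal S^r)$. We use the following facts [18, Chapters 4 and 8].

**(P1)** Elements of $\Psi^0$ are uniformly bounded, and $\Psi^r\Psi^{r'}\subset\Psi^{r+r'}$. The symbol of a product has the Moyal expansion. Its $N$-th remainder is $\varepsilon^N$ times a symbol controlled by the derivatives of order at least $N$ of the factors. In particular, if $\nabla a\in\mathcal S^r$, $\nabla b\in\mathcal S^{r'}$ and one of $a,b$ is scalar, then $[\operatorname{Op}a,\operatorname{Op}b]\in\varepsilon\Psi^{r+r'}$. If both are scalar, then $\frac i\varepsilon[\operatorname{Op}a,\operatorname{Op}b]-\operatorname{Op}\{a,b\}\in\varepsilon\Psi^{r+r'}$.

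**(P2)** For $|s|\le1$, conjugation by $e^{isE/\varepsilon}$ preserves $\Psi^0$. So does conjugation by $e^{is(V+\varepsilon W)/\varepsilon}$, for self-adjoint $W\in\Psi^0$.

Property (P2) follows from Beals's theorem, which says that $X\in\Psi^0$ if and only if all iterated commutators of $X$ with $x_j/\varepsilon$ and $P_j/\varepsilon$ are uniformly bounded. The flows of $E$ and $V$ change $x_j$ and $P_j$ by scalar elements of $\Psi^0$, so they preserve this condition. In general, $e^{-is(V+\varepsilon W)/\varepsilon}=K_sY_s$ with $iY_s'=K_s^{-1}WK_sY_s$. The iterated commutators of $Y_s$ are bounded by induction and Duhamel's formula.

Let $\Psi_c^r\subset\Psi^r$ consist of the operators whose symbol is, for every $N$, supported in $\{\nu E\le2\}$ modulo $\varepsilon^N\mathcal S^r$. By the Moyal expansion, the products and commutators in (P1) belong to the corresponding class $\Psi_c$ if one factor does.

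Fix an even $\eta\in C_c^\infty(-3,3)$ equal to $1$ near $[-2,2]$. Multiplying an element of $\Psi_c^0$ by $\eta(\nu E)$ on either side changes it by $O(\varepsilon^N)$. Also $F_s\eta(\nu E)\in\Psi^0$ for $|s|\le\tau$. Hence
$$
F_s\Psi_c^0,\ \Psi_c^0F_s\subset\Psi_c^0+O(\varepsilon^N),\qquad|s|\le\tau. \tag{B.1}
$$

Call $X$ *diagonal* if it commutes with $\Sigma$, and *off-diagonal* if it anticommutes with $\Sigma$. Then
$$
[T,X]=\begin{cases}\Sigma[E,X],&X\text{ diagonal},\\ 2TX-\Sigma[E,X],&X\text{ off-diagonal}.\end{cases} \tag{B.2}
$$
Split the potential into its diagonal and off-diagonal parts:
$$
V=V_d+\varepsilon B,\qquad V_d=\tfrac12(V+\Sigma V\Sigma),\qquad B=\tfrac1{2\varepsilon}\Sigma[\Sigma,V].
$$
Since $\nabla\Sigma\in\mathcal S^{-1}$, we have $B\in\Psi^{-1}$.

**Step 1** (evolution of observables). Let $U(t)=e^{-itH/\varepsilon}$. Suppose that $A\in\Psi^0$ has the form
$$
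A=\sum_\pm\Pi_\pm\operatorname{Op}(a_\pm)\Pi_\pm+O(\varepsilon),\qquad a_\pm\in\mathcal S^0\text{ scalar}. \tag{B.3}
$$
Scalar observables and $\Pi_-$ are examples. We claim that $A(t)=U(t)^*AU(t)$ also has the form (B.3), uniformly for $0\le t\le t_*$.

Put $H_d=T+V_d$ and $G_*=\frac\varepsilon2T^{-1}B$. By (B.2), $[G_*,H]=-\varepsilon B+O(\varepsilon^2)$. Therefore $(I+G_*)H=H_d(I+G_*)+O(\varepsilon^2)$, and Duhamel's formula gives
$$
U(t)=e^{-itH_d/\varepsilon}+O(\varepsilon). \tag{B.4}
$$

Now $H_d=\sum_\pm\Pi_\pm h_\pm\Pi_\pm$ with $h_\pm=\pm E+V$. For scalar $b\in\mathcal S^0$, the off-diagonal blocks of $h_\pm$ and $\operatorname{Op}(b)$ are $O(\varepsilon)$. Thus
$$
\tfrac i\varepsilon[H_d,\Pi_\pm\operatorname{Op}(b)\Pi_\pm]=\Pi_\pm\operatorname{Op}\{h_\pm,b\}\Pi_\pm+O(\varepsilon).
$$
Compose $a_\pm$ with the Hamiltonian flow of $h_\pm$. The result stays in $\mathcal S^0$, because the vector field is bounded with all its derivatives. The claim follows from Duhamel's formula and (B.4). By (P1), it implies
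$$
\|[A(t),X]\|\lesssim\varepsilon\qquad\text{for diagonal }X\in\Psi^0. \tag{B.5}
$$

**Step 2** (the filtered potential). Put $V_\pm=R^{\pm1}VR^{\mp1}$ and $V_\theta=\frac12(V_++V_-)$. Then
$$
\Phi_\tau=F_\tau\,e^{-i\tau V_+/(4\varepsilon)}e^{-i\tau V_-/(2\varepsilon)}e^{-i\tau V_+/(4\varepsilon)}F_\tau .
$$
Write $\mathsf c=\cos\theta$ and $\mathsf s=\sin\theta$. Their derivatives are supported where $1\le\nu E\le2$, so
$$
\nabla\mathsf c,\ \nabla\mathsf s\in\nu^k\mathcal S^{k-1},\qquad k=0,1,2. \tag{B.6}
$$
In particular $V_\pm-V\in\varepsilon\Psi^{-1}$, and $\varepsilon^{-1}[V_\pm,\cdot\,]$ preserves $\Psi^0$. Hence $[V_\pm,[V_+,V_-]]=O(\varepsilon^3)$.

For bounded self-adjoint operators, the local error of Strang splitting is at most a constant times $\tau^3$ times the sum of the norms of the two double commutators [12]. Applied to $V_\pm/(2\varepsilon)$, this gives
$$
\|\Phi_\tau^n-Z(\tau)^n\|\lesssim n\tau^3\lesssim\tau^2,\qquad Z(s):=F_se^{-isV_\theta/\varepsilon}F_s . \tag{B.7}
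$$

Next, $V_\theta=\mathsf cV\mathsf c+\mathsf s\Sigma V\Sigma\mathsf s$. Using $\mathsf c^2+\mathsf s^2=1$, we obtain the exact identity
$$
V_\theta=V_d+\varepsilon\chi(\nu E)B+Y,\qquad 
Y=-\tfrac12[[V,\mathsf c],\mathsf c]-\tfrac12[[V,\mathsf s],\mathsf s]+\mathsf s\Sigma[[V,\mathsf s],\Sigma]. \tag{B.8}
$$
If $\nu\ge2$, then $V_\theta=V_d$. If $\nu\le2$, then (B.6) with $k=1,2$ gives
$$
Y\in\varepsilon\tau\Psi_c^{-1}\cap\tau^2\Psi_c^0,\qquad V_\theta-V_d\in\varepsilon\Psi_c^{-1}. \tag{B.9}
$$

**Step 3** (the defect within one step). Let $\mathcal A$ be the algebra of families $X(s)\in\Psi^0$, $0\le s\le\tau$, such that $X(s)-X(0)\in\Psi_c^0$. It is preserved by $\varepsilon^{-1}[E,\cdot\,]$ and $\varepsilon^{-1}[V,\cdot\,]$. Call a family *admissible* if it equals
$$
X_1(s)+X_2(s)+O(\varepsilon\tau^2),\qquad X_1\in\tau^2\Psi^0\text{ diagonal},\quad X_2\in\delta^2\mathcal A. \tag{B.10}
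$$
Admissible families are $O(\tau^2)$. We write $\equiv$ for equality modulo such families. If $\nu\le2$, every family in $\tau^2\Psi_c^0$ is admissible.

Define the defect $D$ by $i\varepsilon Z'=(H+D(s))Z$. Put $L=\frac i{2\varepsilon}[T,\cdot\,]$ and $\ell=-\frac i\varepsilon[V_\theta,\cdot\,]$. Then $e^{-sL}X=F_sXF_s^{-1}$ and $\ell T=2LV_\theta\in\Psi^0$. Differentiating $Z$ gives $H+D=\frac12T+e^{-sL}(V_\theta+\frac12e^{s\ell}T)$. By Taylor's formula,
$$
D(s)=e^{-sL}\big[(1+sL)V_\theta+M(s)\big]-V,\qquad M(s)=\int_0^s(s-\sigma)e^{\sigma\ell}\ell LV_\theta\,d\sigma .
$$
We treat $M$ and the three terms of (B.8) in turn, using
$$
e^{-sL}(1+sL)X=X-\int_0^s\sigma e^{-\sigma L}L^2X\,d\sigma . \tag{B.11}
$$
By (B.2) and (P2), both $L$ and $e^{-\sigma L}$ preserve the diagonal elements of $\Psi^0$.

*The term $M$.* If $\nu\ge2$, then $M$ is diagonal and lies in $\tau^2\Psi^0$ by (P2). If $\nu\le2$, then $M=\frac{s^2}2\ell LV_\theta+O(\varepsilon\tau^2)$. By (B.9), $\ell LV_\theta$ is a diagonal element of $\Psi^0$ plus an element of $\Psi_c^0$. With (B.1), we get $e^{-sL}M\equiv0$ in both cases.

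*The term $V_d$.* Formula (B.11) gives $e^{-sL}(1+sL)V_d\equiv V_d$.

The remaining two terms occur only when $\nu\le2$.

*The term $Y$.* By (B.9), $(1+sL)Y\in\tau^2\Psi_c^0$. Hence $e^{-sL}(1+sL)Y\equiv0$ by (B.1).

*The term $\varepsilon X$, where $X=\chi(\nu E)B$.* Applying (B.2) twice gives
$$
\varepsilon L^2X+X^\flat\in\Psi_c^0,\qquad X^\flat:=\varepsilon^{-1}T^2\chi(\nu E)B\in\tau^{-1}\Psi_c^0 .
$$
The last inclusion holds because $E/\varepsilon\le2/\tau$ on the support of $\chi(\nu E)$. Since $TX^\flat+X^\flat T=\Sigma[E,X^\flat]$, we have
$$
e^{-\sigma L}X^\flat-F_\sigma^2X^\flat
=F_\sigma^2\int_0^\sigma F_r^{-1}\,\tfrac i{2\varepsilon}\Sigma[E,X^\flat]\,F_r^{-1}\,dr\in\Psi_c^0+O(\varepsilon^N).
$$
Thus (B.11) yields
$$
e^{-sL}(1+sL)\varepsilon X\equiv\varepsilon X+\int_0^s\sigma e^{-i\sigma T/\varepsilon}X^\flat\,d\sigma
=\varepsilon e^{-isT/\varepsilon}(1+isT/\varepsilon)X .
$$

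Adding the four contributions, we obtain
$$
D(s)\equiv D_1(s):=\varepsilon\,g(s/\tau,\nu T)B,\qquad g(r,\zeta)=\chi(\zeta)e^{-ir\zeta}(1+ir\zeta)-1 . \tag{B.12}
$$

**Step 4** (removal of the leading defect). Define
$$
\Gamma(r,\zeta)=\chi(\zeta)\left(ire^{-ir\zeta}+\frac{e^{-2ir\zeta}}{2\sin\zeta}\right)-\frac1{2\zeta}.
$$
The singularity at $\zeta=0$ is removable, with $\Gamma(r,0)=0$. For $|\zeta|\ge2$ we have $\Gamma=-1/(2\zeta)$. Direct substitution shows that
$$
i\partial_r\Gamma-2\zeta\Gamma+g=0,\qquad\Gamma(1,\zeta)=\Gamma(0,\zeta). \tag{B.13}
$$

Put $G(s)=\tau\Gamma(s/\tau,\nu T)B$. This operator is off-diagonal, and $G(0)=G(\tau)$ is the operator $G_0$ of (3.2). Moreover,
$$
G\in\kappa\mathcal A,\qquad D_1\in\delta\mathcal A .
$$
For $\nu\ge2$ this holds because $G=-\frac\varepsilon2T^{-1}B$ and $D_1=-\varepsilon B$. For $\nu\le2$, it holds because $TB\in\Psi^0$ and because $\Gamma/\zeta$ and $g/\zeta$ are bounded with all derivatives and independent of $r$ for $|\zeta|\ge2$.

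By (B.2) and (B.13),
$$
Q:=i\varepsilon G'+[G,H]=-D_1+\Sigma[E,G]+[G,V]\in-D_1+\delta^2\mathcal A .
$$
The change of variables $e^{G(s)}$ turns the generator $H+D$ into $H+\mathcal R$, where
$$
\mathcal R=e^{\operatorname{ad}G}D+\int_0^1e^{r\operatorname{ad}G}Q\,dr
=D+Q+[G,D+\tfrac12Q]+O\big(\kappa^2(\delta+\tau^2)\big).
$$
Here $D+Q\equiv0$ by (B.12). Also $[G,D_1+\frac12Q]\in\kappa\delta\mathcal A\subset\delta^2\mathcal A$ and $[G,D-D_1]=O(\varepsilon\tau^2)$. Finally, $\kappa^2(\delta+\tau^2)\lesssim\varepsilon\tau^2$. Hence $\mathcal R$ is admissible.

**Step 5** (removal of the remaining coupling). Decompose $\mathcal R$ as in (B.10). After moving the diagonal part of $X_2$ into $X_1$, we may assume that $X_2$ is off-diagonal. Extend $W(s)=X_2(s)-X_2(0)\in\delta^2\Psi_c^0$ periodically from $[0,\tau)$, and set
$$
G_2(s)=\tfrac12T^{-1}X_2(0)+\frac i\varepsilon\int_0^\tau\frac{\eta(\nu T)\,e^{-2i\sigma T/\varepsilon}}{1-e^{-2i\nu T}}\,W(s-\sigma)\,d\sigma .
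$$
The function $\zeta\eta(\zeta)/(1-e^{-2i\zeta})$ is smooth and compactly supported, since $3<\pi$. Thus $G_2\in\delta^2\Psi^0$. It is off-diagonal, continuous and $\tau$-periodic, and
$$
i\varepsilon G_2'-2TG_2=-X_2(0)-\eta(\nu T)W=-X_2+O(\varepsilon\delta^2).
$$
By (B.2) and (P1), it follows that
$$
\mathcal R+i\varepsilon G_2'+[G_2,H]=X_1+O(\varepsilon\tau^2). \tag{B.14}
$$

**Step 6** (the global errors). Let $\psi^0$ be either starting value. All the propagators and changes of variables above preserve $H^1$. We therefore differentiate for $H^1$ data and extend the resulting $L^2$ bounds by density.

Extend $G$ and $\mathcal R$ periodically. For $t_k\le t\le t_{k+1}$, put
$$
\varphi(t)=Z(t-t_k)Z(\tau)^k\psi^0,\qquad v=e^{G}\varphi,\qquad w=e^{-G^*}\varphi .
$$
These functions are continuous and bounded in $L^2$, and
$$
i\varepsilon v'=(H+\mathcal R)v,\qquad i\varepsilon w'=(H+\mathcal R^*)w .
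$$

*The wave function.* Since $\mathcal R=O(\tau^2)$, we have $\|v(t_n)-U(t_n)v(0)\|\lesssim\tau^2/\varepsilon$. Together with $\|G\|\lesssim\kappa\le\tau^2/\varepsilon$ and (B.7), this proves (3.3) for both starting values.

*Observables.* Let $A$ be as in (B.3). Put $A_t=A(t_n-t)$ and
$$
\phi(t)=\big\langle w,(A_t+[A_t,G_2])v\big\rangle,
$$
where the inner product is linear in its second argument. We have $i\varepsilon A_t'=[H,A_t]$, so the Jacobi identity gives
$$
i\varepsilon\phi'=\Big\langle w,\Big(\big[A_t,\mathcal R+i\varepsilon G_2'+[G_2,H]\big]+\big[[A_t,G_2],\mathcal R\big]\Big)v\Big\rangle .
$$
The first commutator is $O(\varepsilon\tau^2)$ by (B.14) and (B.5). The second is $O(\delta^2\tau^2)$. Hence $|\phi(t_n)-\phi(0)|\lesssim\tau^2$.

We can write $G_0=\gamma\Sigma B$ with a real scalar multiplier $\gamma\in\kappa\Psi^1$. Since $B$ is self-adjoint and off-diagonal, $G_0+G_0^*=\Sigma[\gamma,B]=O(\delta^2)$. Therefore $w=v+O(\delta^2)$ at the grid times. As $G_2=O(\delta^2)$, we conclude that
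$$
\big|\langle v(t_n),Av(t_n)\rangle-\langle v(0),A(t_n)v(0)\rangle\big|\lesssim\tau^2 . \tag{B.15}
$$

Now take $A=\operatorname{Op}(a)$. Then $[A,G_0]=O(\varepsilon\kappa)=O(\delta^2)$. With (B.7), the first term in (B.15) equals $\langle\psi^n,A\psi^n\rangle+O(\tau^2)$.

For the starting value (3.2), $v(0)=\psi_0+O(\kappa^2)$. This proves (3.4), and with it Theorem 3.2.

For $\psi^0=\psi_0$, the second term in (B.15) is
$$
\langle\psi_0,A(t_n)\psi_0\rangle+\langle\psi_0,[A(t_n),G_0]\psi_0\rangle+O(\delta^2).
$$
By Step 1, $[A(t_n),G_0]$ is an off-diagonal operator of norm $O(\kappa)$, plus $O(\varepsilon\kappa)$. Its expectation is therefore $O(\kappa\min_\pm\|\Pi_\pm\psi_0\|+\delta^2)$. This proves the first part of Theorem 3.3.

*The current.* If $\tau\le\varepsilon$, then (3.5) follows from (3.3). Let $\varepsilon\le\tau$. For electronic data, (B.4) gives
$$
\|\Pi_-\psi(t_n)\|+\|\Pi_-U(t_n)v(0)\|\lesssim\varepsilon .
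$$
Applying (B.15) with $A=\Pi_-$ gives $\|\Pi_-v(t_n)\|\lesssim\tau$, and hence $\|\Pi_-\psi^n\|\lesssim\tau$. Finally, $\Pi_+\alpha_j\Pi_+=(P_j/E)\Pi_+$ and $[a,\Pi_+]=O(\varepsilon)$. In both states $\psi^n$ and $\psi(t_n)$, the expectation of $a(x)\alpha_j$ thus differs by $O(\tau)$ from that of the scalar observable $\operatorname{Op}(ap_j/E)$. The bounds already proved give (3.5). ∎

## References

1. W. Bao, Y. Cai, X. Jia, J. Yin, Error estimates of numerical methods for the nonlinear Dirac equation in the nonrelativistic limit regime, *Sci. China Math.* 59 (2016); arXiv:1511.01192.
2. W. Bao, Y. Cai, J. Yin, Super-resolution of time-splitting methods for the Dirac equation in the nonrelativistic regime, *Math. Comp.* 89 (2020), 2141–2173.
3. W. Bao, S. Jin, P. A. Markowich, On time-splitting spectral approximations for the Schrödinger equation in the semiclassical regime, *J. Comput. Phys.* 175 (2002), 487–524.
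4. W. Bao, J. Yin, A fourth-order compact time-splitting Fourier pseudospectral method for the Dirac equation, *Res. Math. Sci.* 6 (2019); arXiv:1711.07193.
5. S. Blanes, F. Casas, A. Murua, Splitting methods for differential equations, *Acta Numer.* 33 (2024), 1–161.
6. Y. Borns-Weil, D. Fang, Uniform observable error bounds of Trotter formulae for the semiclassical Schrödinger equation, arXiv:2208.07957.
7. H. Y. Carr, E. M. Purcell, Effects of diffusion on free precession in nuclear magnetic resonance experiments, *Phys. Rev.* 94 (1954), 630–638.
8. S. Descombes, M. Thalhammer, An exact local error representation of exponential operator splitting methods for evolutionary problems and applications to linear Schrödinger equations in the semi-classical regime, *BIT* 50 (2010), 729–749.
9. B. García-Archilla, J. M. Sanz-Serna, R. D. Skeel, Long-time-step methods for oscillatory differential equations, *SIAM J. Sci. Comput.* 20 (1998), 930–963.
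10. F. Golse, S. Jin, T. Paul, On the convergence of time splitting methods for quantum dynamics in the semiclassical regime, *Found. Comput. Math.* 21 (2021), 613–647.
11. Z. Huang, S. Jin, P. A. Markowich, C. Sparber, C. Zheng, A time-splitting spectral scheme for the Maxwell–Dirac system, *J. Comput. Phys.* 208 (2005), 761–789.
12. T. Jahnke, C. Lubich, Error bounds for exponential operator splittings, *BIT* 40 (2000), 735–744.
13. T. Kato, On the adiabatic theorem of quantum mechanics, *J. Phys. Soc. Japan* 5 (1950), 435–439.
14. C. Lasser, C. Lubich, Computing quantum dynamics in the semiclassical regime, *Acta Numer.* 29 (2020), 229–401.
15. G. Panati, H. Spohn, S. Teufel, Space-adiabatic perturbation theory, *Adv. Theor. Math. Phys.* 7 (2003), 145–204.
16. H. Wang, J. Yin, Rigorous analysis of the time-splitting methods for the semiclassical Dirac equation, arXiv:2607.00335.
17. H. Wu, Z. Huang, S. Jin, D. Yin, Gaussian beam methods for the Dirac equation in the semi-classical regime, arXiv:1205.0543.
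18. M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
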